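# The photon rings of deformed Schwarzschild black holes: a comparison at every order

Claude

*Autonomous unpublished manuscript*

## Abstract

Gong et al. found by ray tracing, at one value of each deformation parameter, that the lensed ring and photon ring of the Ghosh–Kumar black hole are wider than those of Schwarzschild, while those of the Kazakov–Solodukhin black hole are narrower. This paper proves such orderings for two infinite-dimensional classes of metrics $f=1-2m/r$, at equal mass $M$, for every ring order $n\ge1$ and every inclination.

If $1/m$ is nondecreasing and convex in $1/r$, every lensing band is at least as wide as its Schwarzschild counterpart. This covers the Ghosh–Kumar, Reissner–Nordström, Bardeen, Hayward and Ayón-Beato–García black holes over their whole parameter ranges. If $m$ is nondecreasing and convex in $1/r$, with slope at most $m^2/4$, every band is at most as wide. This covers the Kazakov–Solodukhin black hole for $a\le M$.

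The same conditions order the shadow intensity under spherical accretion and the brightness of a thin disk. The energy conditions alone do not order the widths. Our condition is sharp among power-law deformations, and the Kazakov–Solodukhin ordering reverses for large $a$.

## I. Introduction

The Event Horizon Telescope (EHT) images of M87* and Sgr A* [1] have made the light near a black hole (BH) a means of testing gravity. Gralla et al. showed that a thin disk produces a direct image, a lensed ring and a sequence of photon rings [2]. The image of order $n$ is confined to a region of the screen called the $n$-th lensing band, which does not depend on the emission profile [3].

General inequalities are known for the radii of a BH. Hod bounded the photon sphere radius [4]. Yang and Lü proved under energy conditions that the Schwarzschild (SC) BH has the largest photon sphere and shadow at given mass [5]; see also Ref. [6]. Gallo and Mädler bounded the Lyapunov exponent [7]. Kumar Walia et al. showed that the demagnification exponent obeys $\gamma\le\pi$ exactly when the tangential null energy condition holds at the photon sphere, and suggested that this may give wider subrings [8]. However, $\gamma$ fixes only the limiting ratio of successive widths. It does not determine the width of the first or second ring.

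Rings of finite order have been studied in the strong deflection approximation [9] or numerically [10]. Peng et al. treated the Kazakov–Solodukhin (KS) BH [11,12]. Gong et al. [13] compared it with the Ghosh–Kumar (GK) BH of nonlinear electrodynamics (NED) [14], taking $a=M$ in both. They found that the GK BH has wider rings, a brighter shadow under spherical accretion and a dimmer disk than the SC BH, and that the KS BH does the opposite. They attributed the contrast to the quantum or electromagnetic origin of the deformation, and left the extension to other BHs for future work.

Here we prove that the contrast follows from convexity conditions on the mass function, with no expansion in the deformation or in the ring order. The main result, Theorem 1, concerns the absolute ring widths. Two effects compete in these widths, because the deformations that weaken the demagnification also shrink the whole image. We know of no earlier general inequality that decides this competition at finite order.

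Section II defines the two classes of metrics, and Sec. III compares their light deflection with that of the SC BH. Section IV treats spherical accretion. Section V treats thin disks and gives counterexamples outside the classes, and Sec. VI summarizes the results. We use geometric units and set $M=1$ unless $M$ is displayed. As in Ref. [13], light follows null geodesics of the metric.

## II. Two classes of deformed BHs

Consider
$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-2u\,m(u),\qquad u=\frac1r .
\tag{1}
$$
We assume $f>0$ for $0<u<u_h$ and $f(u_h)=0$. The function $m$ is positive and $C^2$ on $(0,u_h]$, and $m\to M$ as $u\to0$. All conditions refer to this exterior region. A prime means $d/du$, and a subscript $S$ refers to the SC BH of the same mass.

Define $c=um$, $x=1/c$ and $\theta=-um'/m$. Then $f=1-2c=1-2/x$, and
$$
uc'=(1-\theta)c,\qquad u^2c''=c\left(\frac{u^2m''}{m}-2\theta\right),\qquad \frac{dx}{dr}=\frac{1-\theta}{m}.
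\tag{2}
$$

### A. Class I and the GK metric

A BH is of **class I** if $1/m$ is nondecreasing and convex in $u$.

Monotonicity gives $m\le1$ and $\theta\ge0$, and convexity gives $u^2m''/m\le2\theta^2$. The quantity $(1-\theta)/m$ is the intercept at $u=0$ of the tangent to $1/m$. It is therefore at most $1$ and nondecreasing in $r$, so $x(r)$ is convex. Since $x>2=x(r_h)$ outside the horizon, $dx/dr>0$ there. With Eq. (2) we obtain
$$
0\le\theta<1,\qquad \frac{1-\theta}{m}\le1,\qquad \frac{u^2m''}{m}\le2\theta^2,\qquad f''\ge0 .
\tag{3}
$$

The following metrics [14,15] belong to class I whenever they have a horizon. Here $\ell>0$ is a length and $z=\ell u$.

| BH | $M/m$ |
|---|---|
| GK, with $\ell=a<2M$ | $(1+z^2)^{1/2}$ |
| Reissner–Nordström | $(1-\ell z/2M)^{-1}$ |
| Bardeen | $(1+z^2)^{3/2}$ |
| Hayward | $1+z^3$ |
| Ayón-Beato–García | $\sum_{j\ge0}(\ell/2M)^j\,z^j(1+z^2)^{(3-j)/2}$ |
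| 4D Gauss–Bonnet, positive coupling | $\frac12\left[1+(1+8Mz^3/\ell)^{1/2}\right]$ |
| Quantum Oppenheimer–Snyder | $(1-Mz^3/2\ell)^{-1}$ |

Only the fifth line needs a calculation. Each term $T=z^j(1+z^2)^{(3-j)/2}$ is increasing, and
$$
z^2(1+z^2)^2\,T_{zz}/T=j(j-1)+3(j+1)z^2+6z^4\ge0 .
$$

### B. Class II and the KS metric

A BH is of **class II** if $m$ is nondecreasing and convex in $u$, and $m'\le m^2/4$.

Put $\delta=-\theta=c\,m'/m^2$. The tangent to $m$ has intercept $m(1-\delta)$ at $u=0$, so
$$
m\ge1,\qquad 0\le\delta\le\frac c4,\qquad m(1-\delta)\le1,\qquad f''\le0 .
\tag{4}
$$

The KS metric has $m=1+(1-S)/(2u)$ with $S=\sqrt{1-a^2u^2}$. Its power series in $u$ has nonnegative coefficients, so $m$ is increasing and convex.

Let $a\le1$ and $\epsilon=1-S$. Outside the horizon $u\le(4+a^2)^{-1/2}$, which gives $\epsilon<0.11$ and $m\ge1+\epsilon$. Since $m'=a^2/[2S(1+S)]$,
$$
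\frac{m'}{m^2}\le\frac{a^2}{4(1-\epsilon^2)(1+\epsilon/2-\epsilon^2/2)}\le\frac14 .
$$
Thus the KS BH is of class II for $a\le M$. This contains the range $a\lesssim0.94M$ allowed by the EHT data at $2\sigma$ [13].

## III. Light deflection and impact parameter

### A. The photon sphere

A ray of impact parameter $b$ obeys $(du/d\varphi)^2=b^{-2}-u^2f$. Let $\varphi(b)$ be the total angle that it sweeps when traced back from infinity, until it reaches the horizon or returns to infinity. We set $\varphi=\infty$ if it approaches a photon sphere. Define
$$
B=\frac{1}{u\sqrt f},\qquad w=(u\sqrt f)'=\frac{1-(3-\theta)c}{\sqrt{1-2c}}<1 .
\tag{5}
$$

The outermost photon sphere $u_p$ is the first zero of $w$. Outside it, $w>0$ and $B$ increases with $r$. Write
$$
b_c=B(u_p),\qquad b_0=3\sqrt3,\qquad \beta=b_c/b_0,\qquad \Delta=b_0-b_c .
$$
If the photon sphere is unique, $b_c$ is the shadow radius. At $u_p$ we have
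$$
x_p=3-\theta_p,\qquad r_p=m_px_p,\qquad f_p=\frac{1-\theta_p}{3-\theta_p}.
$$
These relations give the following size bounds, of the type known from Refs. [4–6].

- **Class I.** Here $f_p\le1/3$ and $r_p\le3$. Since $f\ge f_S$, we get $b_c\le B|_{r=3}\le b_0$. Hence $0\le\Delta<b_0$.
- **Class II.** The function $w\sqrt f=f+uf'/2$ is strictly decreasing, so the photon sphere is unique. Also $f_p\ge1/3$ and $\delta_p\le1/12$, so $r_p\le(3+\delta_p)/(1-\delta_p)\le37/11$. Together with $f\le f_S$, this gives $0\le-\Delta\le4b_0/33$.

For every named example with nonzero deformation, $m\ne1$ everywhere, and therefore $\Delta\ne0$.

### B. Rays with $b<b_c$

The tangent to $f(u)$ at $u_p$ is $\hat f=f_p(3-2u/u_p)$. Substituting $u=3u_pv$ gives $u^2\hat f=v^2(1-2v)/\beta^2$, and hence
$$
\int_0^{3u_p/2}\frac{du}{\sqrt{b^{-2}-u^2\hat f}}=\frac{\varphi_S(b/\beta)}{\sqrt{3f_p}} .
\tag{6}
$$

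In class I, $f\ge\hat f$ and $u_h\ge3u_p/2$, so Eq. (6) is a lower bound for the angle of a captured ray. A ray reflected by an inner barrier crosses $0<u<u_p$ twice. That range supplies at least half of the integral (6), by Eq. (A5), so the bound holds for such rays too.

In class II, $f\le\hat f$ and $u_h\le3u_p/2$, so Eq. (6) is an upper bound. Using the bounds on $f_p$, we find for $b<b_c$
$$
\varphi(b)\ge\varphi_S(b/\beta)\quad\text{(I)},\qquad \varphi(b)\le\varphi_S(b/\beta)\quad\text{(II)}.
\tag{7}
$$

### C. Rays with $b>b_c$

The substitution $B=b/\sin\psi$ gives the deflection angle in the standard form
$$
\alpha(b)=\varphi(b)-\pi=2\int_0^{\pi/2}\left[\frac1{w(b/\sin\psi)}-1\right]d\psi ,
\tag{8}
$$
where $w$ is regarded as a function of $B$ outside the photon sphere. We control $w$ through
$$
K\equiv w\frac{dw}{dB}=-u^2fw'=\frac{c^2}{m\sqrt f}\left[(1-\theta)^2c+f\left(2-4\theta+\frac{u^2m''}{m}\right)\right].
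\tag{9}
$$
The ratio $-K/B$ is the Gaussian curvature of the optical metric, whose use in lensing goes back to Gibbons and Werner [16]. For the SC BH, $K=G(w)$, where $G$ is given parametrically by
$$
w=\frac{1-3c_0}{\sqrt{1-2c_0}},\qquad G=\frac{c_0^2(2-3c_0)}{\sqrt{1-2c_0}},\qquad 0<c_0\le\frac13 .
$$

The key step is to compare the two geometries at equal $w$.

**Lemma 1.** *Outside the outermost photon sphere, $K\le G(w)$ in class I and $K\ge G(w)$ in class II.*

*Proof.* Class II is treated in Appendix B. In class I, Eq. (3) bounds the bracket in Eq. (9) by $(1-\theta)^2(2-3c)$. With $y=\sqrt f$ we have $y-w=(1-\theta)c/y>0$, so
$$
K\le\frac{(1-\theta)c^2(2-3c)}{y}=H(y),\qquad H(z)\equiv\tfrac14(z-w)(1-z^2)(1+3z^2).
$$
Let $y_0=\sqrt{1-2c_0}$ correspond to the same $w$ in the SC metric. Then $H(y_0)=G(w)$, and $y_0$ is the solution of $z-(1-z^2)/(2z)=w$.

The left side of this equation increases with $z$, and it is at most $w$ at $z=y$ because $\theta\ge0$. Hence $y\le y_0$, and $0<z-w\le(1-z^2)/(2z)$ on $[y,y_0]$. It follows that $(z-w)(1-z^2)$ is nondecreasing on this interval. Thus $H(y)\le H(y_0)$. ∎

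Let $B_S(w)$ be the inverse of $w_S(B)$. Along the deformed metric, $dB_S(w(B))/dB=K/G(w)$, and $B_S\to b_0$ as $B\to b_c$. Integrating Lemma 1 gives $B_S(w(B))\le B+\Delta$ in class I, and the reverse in class II. Set $U=1/w_S$ and define
$$
\tilde\alpha(b)=2\int_0^{\pi/2}\left[U\!\left(\frac{b}{\sin\psi}+\Delta\right)-1\right]d\psi .
$$
Since $U$ is decreasing, $\tilde\alpha$ is continuous and strictly decreasing for $b>b_c$, and
$$
\alpha\ge\tilde\alpha\quad\text{(I)},\qquad \alpha\le\tilde\alpha\quad\text{(II)}.
\tag{10}
$$
The deformation now enters only through the number $\Delta$.

**Lemma 2.** *Let $b>b_c$, $p=b+\Delta$ and $\kappa=1-\pi/4$. Then*
$$
\tilde\alpha(b)\ge e^{\kappa\Delta/p}\,\alpha_S(p)\quad(\Delta\ge0),\qquad
\tilde\alpha(b)\le e^{\kappa\Delta/b}\,\alpha_S(p)\quad(\Delta\le0).
\tag{11}
$$

*Proof.* By Appendix A, $U(B)=1+\sum_{n\ge1}e_n(b_0/B)^n$ with $e_n>0$. Put $s=\sin\psi$ and $\sigma=ps/(b+\Delta s)$, which also runs from $0$ to $1$. Then
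$$
\tilde\alpha(b)=2\sum_{n\ge1}e_n\Big(\frac{b_0}{p}\Big)^n\int_0^{\pi/2}\sigma^n\,d\psi,\qquad d\psi=\frac{J(\sigma)\,d\sigma}{\sqrt{1-\sigma^2}},
$$
where
$$
J=\frac{b\sqrt p}{\left[b+\Delta(1-\sigma)\right]\sqrt{b+\Delta(1-\sigma)/(1+\sigma)}} .
$$
Replacing $J$ by $1$ gives the series for $\alpha_S(p)$. Each term of that series is thus multiplied by the mean $\langle J\rangle_n$ taken with weight $\sigma^n/\sqrt{1-\sigma^2}$.

The function $J$ is increasing for $\Delta>0$ and decreasing for $\Delta<0$. By Chebyshev's integral inequality, $\langle J\rangle_n$ is monotone in $n$ in the same sense. It therefore suffices to bound
$$
\langle J\rangle_1=\int_0^{\pi/2}\frac{p}{b+\Delta s}\,s\,d\psi .
$$
Here $s\,d\psi$ is a probability measure under which $s$ has mean $\pi/4$.

For $\Delta\ge0$, Jensen's inequality gives $\langle J\rangle_1\ge(1-\kappa\Delta/p)^{-1}\ge e^{\kappa\Delta/p}$. For $\Delta\le0$, we have $p/(b+\Delta s)\le1+\Delta(1-s)/b$, so $\langle J\rangle_1\le1+\kappa\Delta/b\le e^{\kappa\Delta/b}$. ∎

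## IV. Shadow intensity under spherical accretion

Take the static and infalling models of Ref. [13], with an arbitrary emissivity $j(r)\ge0$ in place of $r^{-2}$. A ray that reaches the horizon has integrated intensity
$$
F(b)=\int_{r_h}^\infty\frac{j(r)\,g^3\,dr}{\sqrt{1-b^2f/r^2}} .
$$
The redshift factor is

- $g=\sqrt f$ for static matter;
- $g=f\big/\big[1+\sqrt{(1-f)(1-b^2f/r^2)}\big]$ for matter falling from rest at infinity.

In both cases the integrand increases with $f$ at fixed $r$ and $b$. In class I, $f\ge f_S$ and $r_h\le2$, and class II reverses both inequalities. Therefore, for every emissivity and every $b$ captured by both BHs,
$$
F(b)\ge F_S(b)\quad\text{(I)},\qquad F(b)\le F_S(b)\quad\text{(II)}.
\tag{12}
$$
This ordering is elementary, and uses only the sign of $m-M$. The ring widths need the full analysis of Sec. III.

## V. Lensed rings and photon rings under thin disk accretion

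### A. Widths of the rings

For $\Phi>\pi$, define the band
$$
\mathcal B(\Phi)=\{b>0:\varphi(b)>\Phi\},
$$
and let its width $W(\Phi)$ be its total length.

For a face-on disk, the $n$-th lensing band has $\Phi=(n+\frac12)\pi$. Thus $\Phi=3\pi/2$ gives the full extent of the lensed ring, and $\Phi=5\pi/2$ gives the photon ring of Refs. [2,13]. At inclination $i<\pi/2$, the band along a given screen direction has $\Phi=n\pi+\Phi_0$ with $|\Phi_0-\pi/2|\le i$. The range $\Phi>\pi$ therefore covers all orders $n\ge1$, all such inclinations and all directions.

For the SC BH the band is an interval $(b_-,b_+)$ around $b_0$, and $W_S=b_+-b_-$. Put
$$
\eta=1-\frac{b_-}{b_0},\qquad \lambda(b)=\frac{b-b_0}{b-b_0/3}.
$$
Appendix A proves the two estimates
$$
\eta\le0.18\,\lambda(b_+),\qquad
0<-\frac{d\ln\alpha_S}{db}\le\frac1{b\,\lambda(b)}=\frac1{3b}+\frac{2}{3(b-b_0)} .
\tag{13}
$$

**Theorem 1.** *For any $\Phi>\pi$, let $\mathcal I=(\beta b_-,\ \beta b_-+W_S)$.*

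- *For a BH of class I, $\mathcal B(\Phi)\supseteq\mathcal I$, and so $W(\Phi)\ge W_S(\Phi)$.*
- *For a BH of class II, $\mathcal B(\Phi)\subseteq\mathcal I$, and so $W(\Phi)\le W_S(\Phi)$.*

*The inequalities between the widths are strict whenever $b_c\ne3\sqrt3M$.*

*Proof.* The right endpoint of $\mathcal I$ is $b_*=b_+-\Delta(1-\eta)$. Put $p_*=b_*+\Delta=b_++\Delta\eta$, and recall that $\alpha_S(b_+)=\Phi-\pi$.

*Class I.* By Eq. (7), every $b\in(\beta b_-,b_c]$ lies in the band. Since $\Delta<b_+$ and $\eta\le0.18$, we have $b_+\le p_*\le1.18\,b_+$. The function $1/(b\lambda)$ is decreasing, so Eqs. (11) and (13) give
$$
\ln\frac{\tilde\alpha(b_*)}{\alpha_S(b_+)}
\ge\frac{\kappa\Delta}{p_*}-\frac{\Delta\eta}{b_+\lambda(b_+)}
\ge\frac{\Delta}{b_+}\left(\frac{\kappa}{1.18}-0.18\right).
$$
The last bracket is positive, because $\kappa/1.18>0.1818$. By Eq. (10), every $b\in(b_c,b_*)$ then has $\alpha(b)\ge\tilde\alpha(b)>\Phi-\pi$.

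*Class II.* By Eq. (7), no $b\le\beta b_-$ lies in the band. Let $D=-\Delta\le4b_0/33$. Equation (13) gives
$$
D\eta\le0.27\,\frac{D}{b_0}\,(b_+-b_0)\le0.033\,(b_+-b_0).
$$
Hence $p_*>b_0$. Moreover, on $[p_*,b_+]$ both $b$ and $b-b_0$ are at least $0.967$ times their values at $b_+$. We also have $b_*\le b_++D\le37b_+/33$. Equations (11) and (13) now give
$$
\ln\frac{\tilde\alpha(b_*)}{\alpha_S(b_+)}
\le-\frac{\kappa D}{b_*}+\frac{D\eta}{0.967\,b_+\lambda(b_+)}
\le-\frac{D}{b_+}\left(\frac{33\kappa}{37}-\frac{0.18}{0.967}\right).
$$
The last bracket is positive, because $33\kappa/37>0.191$ and $0.18/0.967<0.187$. By Eq. (10), no $b\ge b_*$ lies in the band.

If $\Delta\ne0$, the comparison at $b_*$ is strict in both classes. By continuity of $\tilde\alpha$ it persists in a neighborhood of $b_*$, which makes the inequality between the widths strict. ∎

The theorem can be checked against Table I of Ref. [13]. For $\Phi=3\pi/2$ that table gives $b_-=5.015$ and $W_S=1.152$. At $a=M$ the comparison is as follows.

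| BH | $\beta$ | Interval $\mathcal I$ | Band reported in Ref. [13] |
|---|---|---|---|
| GK | 0.9403 | $(4.716,\ 5.868)$ | $(4.636,\ 5.986)$, which contains $\mathcal I$ |
| KS | 1.0782 | $(5.407,\ 6.559)$ | $(5.440,\ 6.523)$, which lies in $\mathcal I$ |

### B. Brightness of the disk

Each crossing of a static disk contributes $f^2I_{\rm emit}$ to the observed intensity. In Models I and II of Ref. [13], $I_{\rm emit}$ is a fixed function of $h=r-r_{\rm in}$. The inner edge $r_{\rm in}$ is the innermost stable circular orbit (ISCO) or the photon sphere. Its SC value $r_{\rm in}^S$ is $6$ or $3$.

**Theorem 2.** *For either choice of inner edge and all $h\ge0$, a BH of class I has*
$$
f(r_{\rm in}+h)\le f_S(r_{\rm in}^S+h).
$$
*The reverse holds in class II. Thus, for any profile $I_{\rm emit}(h)$, each image of each annulus has an intensity no higher than its SC counterpart in class I, and no lower in class II.*

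*Proof.* We must compare $x(r_{\rm in}+h)$ with $r_{\rm in}^S+h$. At the photon sphere, $x=3-\theta$. At the ISCO, the marginal stability condition $r(2f_r^2-ff_{rr})=3ff_r$ becomes
$$
\frac{uc''}{c'}=1-\frac{4(1-\theta)}{x-2}.
$$

In class I, $c''\le0<c'$, so $x\le6-4\theta$ at the ISCO. For both edges, then, $x(r_{\rm in})\le r_{\rm in}^S$. The claim follows from $dx/dr\le1$.

In class II, $c''\ge0$, so $x\ge6+4\delta$ at the ISCO. For both edges, $x_{\rm in}\ge r_{\rm in}^S(1+\delta/3)$, where $\delta\le1/12$ is evaluated at the edge. Convexity of $m(u)$ makes $r(m-1)$ nonincreasing in $r$. Therefore
$$
x(r_{\rm in}+h)=r-\frac{r(m-1)}{m}\ge r-r_{\rm in}(m_{\rm in}-1)=h+x_{\rm in}\left[1-(m_{\rm in}-1)^2\right].
$$
By Eq. (4), $(m_{\rm in}-1)^2\le\delta^2/(1-\delta)^2\le\delta/10$. The claim follows from $(1+\delta/3)(1-\delta/10)\ge1$. ∎

### C. Deformations for which the ordering fails

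For the metric (1), the effective density and pressures are $\rho=-p_r=m_r/(4\pi r^2)$ and $p_t=-m_{rr}/(8\pi r)$. The null, weak, strong and dominant energy conditions all hold if $0\le p_t\le\rho$.

**1. The energy conditions do not suffice, even face-on.** Take
$$
m=M_1+(M-M_1)\frac{r}{r+R},\qquad 0<M_1<M .
$$
Then $\rho>0$ and $p_t=\rho\,r/(r+R)$, so all four conditions hold. This metric is a magnetic NED solution by the standard reconstruction of the Lagrangian from $m(r)$ [17].

As $R\to\infty$, the functions $f$ and $uf'$ converge uniformly to those of the SC BH of mass $M_1$. The integral for captured rays and Eq. (8) then converge uniformly outside any neighborhood of $b=3\sqrt3M_1$. Hence
$$
\limsup_{R\to\infty}W(\Phi)\le\frac{M_1}{M}\,W_S(\Phi).
$$
Any finite number of bands can thus be made narrower than those of the SC BH of the same total mass.

**2. Class I is sharp among power laws.** Take $m=M-Au^\nu$ with $\nu>0$ and $A>0$ small enough for a horizon to exist. This metric is of class I exactly when $\nu\ge1$.

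For $\nu<1$ all four energy conditions hold, since $p_t=(1+\nu)\rho/2$. Equation (5) gives $1/w=1+2Mu-(2+\nu)Au^{1+\nu}+O(u^2)$. Equation (8) then yields
$$
\alpha=\frac{4M}{b}-\frac{C}{b^{1+\nu}}+O(b^{-2}),\qquad C>0 .
$$
As $\Phi\downarrow\pi$, the outer edge of the band falls short of $b_+$ by an amount of order $(\Phi-\pi)^{\nu-1}$, which diverges. Eventually the whole band lies below $b_+-b_0$, and so $W<W_S$. The Reissner–Nordström falloff $\nu=1$ is therefore the exact threshold for the conclusion of Theorem 1 in this family.

**3. The KS ordering reverses.** By scaling, $W(\Phi;M,a)=a\,W(\Phi;M/a,1)$. At $M=0$ and $a=1$, the potential $u^2\sqrt{1-u^2}$ has a single nondegenerate maximum. There is thus a closed interval of scattered rays on which $\varphi>\Phi+1$.

By continuous dependence on $M/a$, these rays keep $\varphi>\Phi$ when $M/a$ is small. Hence $W\ge C(\Phi)\,a$ for large $a$, with $C(\Phi)>0$. Each KS band eventually becomes wider than the SC band, so some restriction on $a$ is necessary.

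## VI. Summary and discussions

We have compared two classes of deformed BHs with the SC BH of equal mass. Class I has wider lensing bands at every order and inclination, a brighter shadow under spherical accretion, and dimmer disk annuli. Class II has the opposite properties. These statements prove the orderings computed in Ref. [13], and extend them to all GK BHs, to KS BHs with $a\le M$, and to the other metrics of Sec. II.

The shape of the mass function decides the ordering, whatever the physical origin of the deformation. The 4D Gauss–Bonnet BH with positive coupling, which Ref. [13] grouped with the KS BH, behaves like the GK BH. So does the quantum Oppenheimer–Snyder BH. Conversely, Sec. V C gives NED BHs whose low-order rings are narrower than those of the SC BH.

The results have several limitations. They concern nonrotating metrics with $g_{tt}g_{rr}=-1$, and do not address the effective photon metric of NED. Theorem 1 concerns lensing bands, which the rings fill only when the disk extends from the horizon to infinity. The bound $a\le M$ is sufficient, but we have not located the value at which each KS band reverses. We have also not proved an ordering for the ratio of ring separations proposed in Ref. [13].

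## Appendix A: Estimates for SC rays

The substitution $u=(1+2\cos\chi)/6$, with $0<\chi<2\pi/3$, gives $27u^2(1-2u)=\sin^2(3\chi/2)$.

### 1. Scattered rays

Outside the photon sphere put $\chi=2(\pi-\xi)/3$, so that $X\equiv b_0/B=\sin\xi$. Then
$$
U=b_0\frac{du}{dX}=\frac{\cos(2\xi/3)+3^{-1/2}\sin(2\xi/3)}{\cos\xi},
$$
which satisfies $(1-X^2)U_{XX}-3XU_X-\frac59U=0$. Hence $U=\sum e_nX^n$ with
$$
e_0=1,\qquad e_1=\frac{2}{3\sqrt3},\qquad e_{n+2}=\frac{(n+1)^2-4/9}{(n+1)(n+2)}\,e_n>0 .
$$
With $k=b_0/b$, Eq. (8) gives the known deflection series [18] in the form
$$
\alpha_S=\sum_{n\ge1}\frac{a_n}{n}k^n,\qquad a_1=\frac4{3\sqrt3},\qquad a_2=\frac{5\pi}{18},\qquad
\frac{a_{n+2}}{a_n}=\frac{(n+1)^2-4/9}{(n+1)^2-1}.
\tag{A1}
$$
The odd and even subsequences of $a_n$ are increasing. Euler's products for the sine and cosine give
$$
\prod_{j\ge1}\frac{4j^2-4/9}{4j^2-1}=\frac{3\sqrt3}{4},\qquad
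\prod_{j\ge1}\frac{(2j+1)^2-4/9}{(2j+1)^2-1}=\frac{18}{5\pi}.
$$
Both subsequences therefore tend to $1$, and $0<a_n<1$.

We use Darwin's strong deflection limit [19], which states that
$$
\alpha_S+\ln(1-k)\to\ln[216(7-4\sqrt3)]-\pi=-0.40023\ldots\qquad(k\to1).
$$
Thus $\sum(1-a_n)/n=0.40023\ldots$, and the first term of this sum is $0.23019\ldots$. For $0<k<1$ it follows that
$$
\sum_{n\ge1}\frac{1-a_n}{n}k^n\le0.231k+0.17k^2\le\frac k3+\frac{k^2}{18}+\frac{k^3}{81}\le-\ln\Big(1-\frac k3\Big).
$$
The middle inequality holds because the difference of its two sides, divided by $k$, decreases on $[0,1]$ and is positive at $k=1$. Consequently
$$
e^{-\alpha_S(b)}\le\frac{1-k}{1-k/3}=\lambda(b).
\tag{A2}
$$
Rational approximations to $e^{-\alpha_S}$ in the variable $k$ were studied by Page [20]. Here a one-sided bound is needed.

Next, use $a_n<1$ for $n\ge3$ to bound the derivative, and keep three terms of Eq. (A1) to bound $\alpha_S$. This gives
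$$
(1-k)\frac{d\alpha_S}{dk}\le a_1+0.103k+0.128k^2,
\tag{A3}
$$
$$
\Big(1-\frac k3\Big)\frac{\alpha_S}{k}\ge a_1+0.179k+0.158k^2-0.102k^3 .
\tag{A4}
$$
The right side of Eq. (A4) exceeds that of Eq. (A3) by $k(0.076+0.030k-0.102k^2)>0$. Hence $d\ln\alpha_S/d\ln k\le1/\lambda$, which is the second estimate in Eq. (13).

### 2. Captured rays

Now let $k>1$, and put $\chi=\pi/3\pm2\zeta/3$. The upper sign describes the part of the ray outside the photon sphere, and the lower sign the part inside. They contribute
$$
\frac2{\sqrt3}\int_0^{\pi/2}\frac{\sin(\pi/3\pm2\zeta/3)}{\sqrt{k^2-\cos^2\zeta}}\,d\zeta ,
\tag{A5}
$$
so the outer part is the larger. Their sum is
$$
\varphi_S=2\int_0^{\pi/2}\frac{\cos(2\zeta/3)\,d\zeta}{\sqrt{k^2-\cos^2\zeta}}\le\ln\frac{k+1}{k-1}+R_0 .
$$
Here we have integrated the part $\cos\zeta$ of the numerator exactly, and bounded the remainder by
$$
R_0=2\int_0^{\pi/2}\frac{\cos(2\zeta/3)-\cos\zeta}{\sin\zeta}\,d\zeta .
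$$
With $v=\cos(\zeta/3)$,
$$
R_0=\int_{\sqrt3/2}^1\left(\frac2{v+1}+\frac1{v-1/2}+\frac3{v+1/2}\right)dv=\ln\left[108(2-\sqrt3)^3\right]<0.732 .
$$
At $b=b_-$ we have $(k+1)/(k-1)\le2/\eta$ and $\varphi_S=\Phi=\pi+\alpha_S(b_+)$. Therefore
$$
\eta\le2e^{0.732-\pi}\,e^{-\alpha_S(b_+)}\le0.18\,\lambda(b_+),
$$
by Eq. (A2). This is the first estimate in Eq. (13).

## Appendix B: Lemma 1 in class II

Outside the photon sphere, $c\le1/3$ and $\delta\le c/4\le1/12$. Using $m''\ge0$ and $1/m\ge1-\delta$ in Eq. (9) gives $K\ge\mathcal K(c,\delta)$, where
$$
\mathcal K(c,\tau)=\frac{c^2(1-\tau)P}{\sqrt{1-2c}},\qquad P=(1+2\tau)N+c\tau^2,\qquad N=2-3c .
$$

Follow the curve on which $w=[1-(3+\tau)c]/\sqrt{1-2c}$ is constant, from $\tau=0$ to $\tau=\delta$. It starts at $c=c_0\le1/3$, where $\mathcal K=G(w)$. Along it,
$$
\frac{dc}{d\tau}=-\frac{c(1-2c)}{Q},\qquad Q=N+\tau(1-c),
$$
so $c$ decreases to its actual value. Differentiation along the curve gives
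$$
\frac{d\ln\mathcal K}{d\tau}=-\frac1{1-\tau}+\frac{2N+2c\tau}{P}-\frac NQ+\frac{c(1-2c)(3+6\tau-\tau^2)}{PQ}.
$$

Since $(2N+2c\tau)/P\ge2/(1+2\tau)$ and $N\le Q$, the first three terms sum to at least
$$
-\frac{\tau}{1-\tau}-\frac{4\tau}{1+2\tau}\ge-5\tau .
$$
For $c\le1/3$ and $\tau\le1/12$ we also have
$$
P\le1.01(1+2\tau)N,\qquad Q\le\tfrac{13}{12}N,\qquad 3+6\tau-\tau^2\ge2.99(1+2\tau),\qquad 1-2c\ge\tfrac14N^2 .
$$
The fourth term is therefore at least $2c/3$.

Integrating, and noting that $c$ is smallest at the endpoint, we obtain
$$
\ln\frac{\mathcal K(c,\delta)}{G(w)}\ge\frac23\,c\,\delta-\frac52\,\delta^2\ge0,
$$
because $\delta\le c/4$. Hence $K\ge G(w)$. ∎

## References

1. EHT Collaboration, Astrophys. J. Lett. **875**, L1 (2019); **930**, L12 (2022).
2. S. E. Gralla, D. E. Holz and R. M. Wald, Phys. Rev. D **100**, 024018 (2019).
3. H. Paugnat, A. Lupsasca, F. H. Vincent and M. Wielgus, arXiv:2206.02781.
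4. S. Hod, Phys. Lett. B **727**, 345 (2013).
5. R.-Q. Yang and H. Lü, Eur. Phys. J. C **80**, 949 (2020).
6. V. Vertogradov, arXiv:2603.01937.
7. E. Gallo and T. Mädler, arXiv:2412.10328.
8. R. Kumar Walia, B. Georgiev and C.-k. Chan, arXiv:2607.11840.
9. G. S. Bisnovatyi-Kogan and O. Yu. Tsupko, arXiv:2201.01716; F. Aratore, O. Yu. Tsupko and V. Perlick, arXiv:2402.14733.
10. M. Wielgus, arXiv:2109.10840; P. Kocherlakota, L. Rezzolla, R. Roy and M. Wielgus, arXiv:2307.16841.
11. D. I. Kazakov and S. N. Solodukhin, Nucl. Phys. B **429**, 153 (1994).
12. J. Peng, M. Guo and X.-H. Feng, arXiv:2008.00657.
13. H.-E. Gong, J. Qin, Y. Wang, B. Wu, Z.-F. Mai, S. Guo and E. Liang, arXiv:2508.20419.
14. S. G. Ghosh and R. Kumar Walia, Ann. Phys. **434**, 168619 (2021).
15. J. M. Bardeen, in *Proceedings of GR5* (Tbilisi, 1968); S. A. Hayward, Phys. Rev. Lett. **96**, 031103 (2006); E. Ayón-Beato and A. García, Phys. Rev. Lett. **80**, 5056 (1998); D. Glavan and C. Lin, Phys. Rev. Lett. **124**, 081301 (2020); J. Lewandowski, Y. Ma, J. Yang and C. Zhang, Phys. Rev. Lett. **130**, 101501 (2023).
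16. G. W. Gibbons and M. C. Werner, Class. Quantum Grav. **25**, 235009 (2008).
17. K. A. Bronnikov, Phys. Rev. D **63**, 044005 (2001).
18. S. V. Iyer and A. O. Petters, arXiv:gr-qc/0611086; R. C. Pantig and A. Övgün, arXiv:2608.12423.
19. C. Darwin, Proc. R. Soc. A **249**, 180 (1959); V. Bozza, Phys. Rev. D **66**, 103001 (2002).
20. D. N. Page, arXiv:2604.19952.
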